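\documentclass[reqno,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\bs}{\boldsymbol}
\newcommand{\bA}{\bs A}
\newcommand{\bB}{\bs B}
\newcommand{\bD}{\bs D}
\newcommand{\bG}{\bs G}
\newcommand{\bH}{\bs H}
\newcommand{\bI}{\bs I}
\newcommand{\bJ}{\bs J}
\newcommand{\bM}{\bs M}
\newcommand{\bU}{\bs U}
\newcommand{\bV}{\bs V}
\newcommand{\br}{\bs r}
\newcommand{\be}{\bs e}
\newcommand{\Og}{\bs\Omega}
\newcommand{\sg}{\bs\sigma_3}
\newcommand{\tc}{{}^t\!\bs c}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\sR}{\mathsf R}
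\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Universal solutions of local and nonlocal complex discrete sine-Gordon equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Limits of Cauchy matrix solutions of the local and nonlocal complex discrete sine-Gordon equations are studied. For the nonlocal equation and any $1<r<\infty$, such limits include global solutions with arbitrarily small $\ell^r$ initial data whose time translates approximate every solution of the unreduced discrete Ablowitz-Kaup-Newell-Segur system in zero curvature form. Moreover, a Baire generic $\ell^r$ datum generates a global solution with dense lattice translates. For the local focusing equation, solutions whose time translates approximate all solutions of that equation are obtained for $r>2$. Both exponents are sharp.
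\end{abstract}

\maketitle

\section{Introduction}

Nonlocal integrable systems have been an active subject since Ablowitz and Musslimani found the reverse-space nonlinear Schr\"odinger equation \cite{AM13} and its relatives of modified Korteweg-de Vries and sine-Gordon (sG) type \cite{AM17}. Their conserved quantities have no definite sign, and this affects the dynamics. Genoud \cite{Gen} used a single wide soliton to show that the nonlocal Schr\"odinger equation has arbitrarily small data which blow up. For data in weighted spaces and under smallness or spectral assumptions, on the other hand, global existence and an asymptotic description by solitons and radiation have been established for several continuous models, see e.g. \cite{RS,LYF,LF}.

The fully discrete case was opened in \cite{ZKZ}. The system considered here is the discrete negative order Ablowitz-Kaup-Newell-Segur equation of Zhao \cite{Zhao}, or dAKNS(-1),
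\begin{subequations}\label{dAKNS}
\begin{align}
& q(\wh u-u)w+(u+\wt u)z+(\wh u+\wh{\wt u})\wt z+q(\wt u-\wh{\wt u})\wh w=0,\\
& q(\wh v-v)w+(v+\wt v)z+(\wh v+\wh{\wt v})\wt z+q(\wt v-\wh{\wt v})\wh w=0,
\end{align}
\end{subequations}
in which $w$ and $z$ are square roots,
\begin{align}\label{roots}
w^2=p^2-(u+\wt u)(v+\wt v),\qquad z^2=1-q^2(\wh u-u)(\wh v-v).
\end{align}
Here $u=u_{n,m}$, $\wt u=u_{n+1,m}$, $\wh u=u_{n,m+1}$, and $m$ is regarded as time. We assume throughout that $p,q>0$ and $pq\neq1$. Xiang, Feng and Zhao \cite{XFZ} imposed the reduction
\begin{align}\label{red}
v_{n,m}=\delta u^*_{\sigma n,\sigma m},\qquad \sigma,\delta=\pm1,
\end{align}
where the asterisk is (entrywise) complex conjugation. It gives the local ($\sigma=1$) and the nonlocal ($\sigma=-1$) complex discrete sG equation. Their main theorem supplies formal Cauchy matrix solutions of each finite order. Solutions of finite order have since been found for further nonlocal equations \cite{XZ,XZS,HSZ,MWZ}. As far as we know, it has not been determined how large a part of the solution set the family of \cite{XFZ} reaches, nor how a typical decaying solution behaves.

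In this paper we answer both questions for the nonlocal equation. Its Cauchy matrix solutions, taken to infinite order, reach everything: for $1<r<\infty$ there is a \emph{single} global solution, arbitrarily small in $\ell^r$ at $m=0$, whose time translates approximate every solution of the unreduced system, whether reduced or not and whether bounded or not (Theorem \ref{T2}). Dense translates are in fact typical, since they occur for a dense $G_\delta$ set of data in $\ell^r$ (Theorem \ref{T3}). In particular, a generic square summable solution exists globally, is unbounded, and does not resolve into finitely many solitons and a uniformly small remainder. This does not happen for small data in $\ell^1$ (Theorem \ref{T4}). For the local focusing equation, the corresponding universal solutions exist exactly when $r>2$. The word ``solution'' includes a consistent choice of the roots \eqref{roots}, specified in Sec. 2.

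Universality under translations goes back to Birkhoff's theorem on entire functions \cite{Bir}, and our category argument is the usual one \cite{GE}. Limits of Korteweg-de Vries solitons with eigenvalues accumulating at the continuous spectrum were studied in \cite{GKZ}. We also use matrix refactorization \cite{MV}, polynomial Darboux matrices \cite{NM} and the classical phase shifts of solitons \cite{ZS}. As in \cite{Gen}, smallness comes from wide solitons. The new point is that a collision of such solitons can be made to reproduce any prescribed piece of any solution.

Sec. 2 shows that Cauchy matrix solutions with any fixed simple spectrum of sufficient size are dense on a rectangle. Universal solutions are constructed in Sec. 3. The initial value problem is treated in Sec. 4, and Sec. 5 contains the conclusions.

\section{Cauchy matrix solutions for the dAKNS(-1) equation \eqref{dAKNS}}

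In this section we fix the notion of solution, rewrite the Cauchy matrix formula as an interpolation problem, and prove a density theorem.

Let $\sg=\diag(1,-1)$, let $\be_1,\be_2$ be the standard basis of $\C^2$, and put
\begin{gather*}
\bU=-\sg(\lambda-\bA),\qquad \bV=q(\lambda-\bB),\\
\bA=\begin{pmatrix}w&u+\wt u\\ v+\wt v&-w\end{pmatrix},\qquad
\bB=\begin{pmatrix}z/q&u-\wh u\\ v-\wh v&-z/q\end{pmatrix}.
\end{gather*}
Relations \eqref{roots} say that $\bA\in\mathcal Q_p$ and $\bB\in\mathcal Q_{1/q}$, where $\mathcal Q_c$ is the irreducible quadric surface of $2\times2$ matrices with eigenvalues $\pm c$. By a \emph{solution} we mean $X=(u,v,w-p,z-1)$, with $u,v$ on vertices, $w$ on horizontal edges and $z$ on vertical edges, which satisfies \eqref{roots} and
\begin{align}\label{ZC}
\wh\bU\bV=\wt\bV\bU\qquad\text{for all }\lambda.
\end{align}
Equation \eqref{ZC} is equivalent to $\bV\adj\bU=(\adj\wh\bU)\wt\bV$, whose off-diagonal entries at $\lambda=0$ are \eqref{dAKNS}. The coefficient of $\lambda$ in \eqref{ZC} gives the conservation law
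\begin{align}\label{CL}
q(\wh w-w)=\wt z-z.
\end{align}
The Cauchy matrix solutions used below satisfy \eqref{ZC} by Lemma \ref{L2}, and so do their limits. Hence no larger class of solutions could be approximated by them. The vacuum $X=0$ has Lax matrices $\bU^0=p-\lambda\sg$ and $\bV^0=q\lambda-\sg$.

Let $\cS$ be the space of solutions on $\Z^2$ with pointwise convergence. The solutions of the \emph{local focusing equation} form the subset $\cS_{\rm loc}$ where $v=u^*$ and $w,z$ are real. The solutions of the \emph{nonlocal equation} are the fixed points of the involution $X\mapsto X^\dagger$,
\begin{align}\label{dag}
u^\dagger_{n,m}=\delta v^*_{-n,-m},\quad v^\dagger_{n,m}=\delta u^*_{-n,-m},\quad
w^\dagger_{n,m}=w^*_{-n-1,-m},\quad z^\dagger_{n,m}=z^*_{-n,-m-1}.
\end{align}
Put $\bJ=\left(\begin{smallmatrix}0&1\\-\sigma\delta&0\end{smallmatrix}\right)$. With $\sigma=-1$, the involution replaces each Lax matrix $\bs L(\lambda)$ by $\bJ\adj\bs L(\lambda^*)^*\bJ^{-1}$ on the reflected edge, so it preserves \eqref{ZC}.

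We write $\cS(\sR)$ and $\cS_{\rm loc}(\sR)$ for the solutions on a rectangle $\sR$, and $\sR_{a,b}=\{0,\dots,a\}\times\{0,\dots,b\}$.

\begin{Lem}\label{L1}
The axis data $u_{0,0}$, $v_{0,0}$, $(\bA_{n,0})_{0\le n<a}$, $(\bB_{0,m})_{0\le m<b}$ identify $\cS(\sR_{a,b})$ with a nonempty Zariski open subset of $\C^2\times\mathcal Q_p^a\times\mathcal Q_{1/q}^b$. Thus $\cS(\sR_{a,b})$ is irreducible of dimension $2(a+b+1)$. The subset $\cS_{\rm loc}(\sR_{a,b})$ corresponds to the set of all axis data with $v_{0,0}=u_{0,0}^*$ and Hermitian matrices.
\end{Lem}

\begin{proof}
With $\bB'=\sg\wt\bB\sg$ and $\bG=\bA-\bB$, equation \eqref{ZC} reads $(\lambda-\wh\bA)(\lambda-\bB)=(\lambda-\bB')(\lambda-\bA)$, that is,
\[
\wh\bA-\bB'=\bG,\qquad \wh\bA\bG=\bG\bA .
\]
The kernel of $\bG$ is therefore invariant under $\bA$. If it were nonzero, $\bA$ and $\bB$ would have a common eigenvalue, which $pq\ne1$ excludes. Hence $\det\bG\neq0$, $\wh\bA=\bG\bA\bG^{-1}$ and $\bB'=\bG\bB\bG^{-1}$. Conversely, these formulas solve \eqref{ZC} whenever $\det\bG\ne0$, and the off-diagonal part of $\wh\bA-\bB'=\bG$ says that the two new edges give the same $\wh{\wt u},\wh{\wt v}$. Filling in the squares one by one proves the first claim. If $\bA,\bB$ are Hermitian, then $\bG^2$ is a positive scalar, so $\bG$ is invertible and $\wh\bA,\wt\bB$ are Hermitian.
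\end{proof}

We introduce the plane-wave factors
\[
\alpha(k)=\frac{p-k}{p+k},\qquad \beta(k)=\frac{qk-1}{qk+1}.
\]
Both have modulus less than $1$ for $\re k>0$ and greater than $1$ for $\re k<0$. \emph{Spectral data of order $N$} consist of $2N$ pairs $(k,\gamma)$, with distinct \emph{nodes} $k\notin\{0,\pm p,\pm1/q\}$ and $\gamma\in\C\cup\{\infty\}$. The \emph{slope} of a pair is $x(n,m)=\gamma\alpha(k)^n\beta(k)^m$. Let $\cL(x)$ be the line spanned by $(x,1)^T$, with $\cL(\infty)=\C\be_1$. We look for
\begin{align}\label{D}
\bD(\lambda)=\lambda^N\bI+\lambda^{N-1}\begin{pmatrix}d&u\\v&d'\end{pmatrix}+\cdots,\qquad
\bD(k)\cL(x)=0\ \text{ for every node }k.
\end{align}
This is a square linear system for the coefficients of the polynomial $\bD$. The data are \emph{regular} at $(n,m)$ if it is nonsingular there. Regularity is an open condition, under which $\bD$ is holomorphic in the nodes and slopes and $\det\bD=\prod(\lambda-k)$. Two simple facts will be used repeatedly.

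\emph{Division.} Let $\bD$ be any solution of \eqref{D}. If a matrix polynomial $\bs F$ satisfies $\bs F(k)\cL(x)=0$ at all nodes, then $\bs F\bD^{-1}$ is a polynomial, because $\adj\bD(k)$ has range $\cL(x)$. Taking $\deg\bs F<N$, we see that the existence of $\bD$ already implies regularity.

\emph{Removal.} Suppose that the slope is $0$ at $h$ nodes and $\infty$ at $h$ other nodes. Let $P$ and $Q$ be the monic polynomials with these respective zeros. The conditions at these nodes mean that $\bD=\bD'\diag(Q,P)$. Then $\bD'$ solves the problem of order $N-h$ for the remaining nodes, with slopes
\begin{align}\label{rem}
x\,Q(k)/P(k).
\end{align}
The two problems are regular simultaneously and give the same $u,v$. Their values of $d$ differ by a number depending only on $Q$.

\begin{Lem}\label{L2}
Where the spectral data are regular, $u$, $v$, $w=p+d-\wt d$ and $z=1-q(\wh d-d)$ form a solution. If the nodes are labelled $k_1,\dots,k_N,l_1,\dots,l_N$, with slopes $x_j\ne\infty$ and $y_j\neq0$ respectively, it is the Cauchy matrix solution
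\begin{subequations}\label{CM}
\begin{gather}
u=\tc(\bI-\bM_2\bM_1)^{-1}\br_2,\qquad v=\tc(\bI-\bM_1\bM_2)^{-1}\br_1,\\
\Og_1\bM_1-\bM_1\Og_2=\br_1\tc,\qquad \Og_2\bM_2-\bM_2\Og_1=\br_2\tc,
\end{gather}
\end{subequations}
where $\Og_1=\diag(l_j)$, $\Og_2=\diag(k_j)$, $\tc=(1,\dots,1)$ and, with $P=\prod(\lambda-k_j)$, $Q=\prod(\lambda-l_j)$,
\[
(\br_2)_j=-\frac{x_jQ(k_j)}{P'(k_j)},\qquad (\br_1)_j=-\frac{P(l_j)}{y_jQ'(l_j)}.
\]
Regularity is equivalent to $\det(\bI-\bM_2\bM_1)\ne0$.
\end{Lem}

\begin{proof}
By division, $\wt\bD\bU^0\bD^{-1}$ and $\wh\bD\bV^0\bD^{-1}$ are polynomials. Since $d+d'$ is constant, expansion at $\lambda=\infty$ identifies them with $\bU$ and $\bV$. Their determinants give \eqref{roots}, and $\bU^0\bV^0=\bV^0\bU^0$ gives \eqref{ZC}. Write the columns of $\bD\diag(Q,P)^{-1}$ as
\[
\bs\chi_1=\be_1+\sum_j\frac{\bs f_j}{\lambda-l_j},\qquad \bs\chi_2=\be_2+\sum_j\frac{\bs g_j}{\lambda-k_j}.
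\]
Conditions \eqref{D} become $\bs f_j=(\br_1)_j\bs\chi_2(l_j)$ and $\bs g_j=(\br_2)_j\bs\chi_1(k_j)$. For the matrices $\bs f,\bs g$ with rows $\bs f_j^T,\bs g_j^T$, this is $\bs f=\br_1\be_2^T+\bM_1\bs g$ and $\bs g=\br_2\be_1^T+\bM_2\bs f$. Finally $u=\tc\,\bs g\be_1$ and $v=\tc\bs f\be_2$.
\end{proof}

To describe the reductions, consider the involution
\begin{align}\label{iota}
\iota(k,\gamma)=(-\sigma k^*,\,-\sigma\delta/\gamma^*).
\end{align}
Applied to spectral data, it acts on the solution of \eqref{D} by
\begin{align}\label{Dsym}
\bD_{n,m}(\lambda)\mapsto(-\sigma)^N\bJ\,\bD_{\sigma n,\sigma m}(-\sigma\lambda^*)^*\bJ^{-1}.
\end{align}
We call the data \emph{reduced} if they are invariant under $\iota$ and no node satisfies $k=-\sigma k^*$. The coefficient of $\lambda^{N-1}$ in \eqref{Dsym} then shows that $X=X^\dagger$ if $\sigma=-1$, and that $v=u^*$ with real $w,z$ if $\sigma=\delta=1$. With the labelling $l_j=-\sigma k_j^*$ we have $\br_1(n,m)=\delta\br_2(\sigma n,\sigma m)^*$. These are the solutions of \cite[Theorem 1]{XFZ} with diagonal $\Og_2$ and, in the notation used there, $\bs T=\varepsilon\bI$.

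Reduced data with all $\gamma\ne0,\infty$ can be made regular on $\Z^2$ by an arbitrarily small change. Indeed,
\begin{align}\label{scale}
(\br_1,\br_2)\mapsto(t\br_1,t\br_2),\qquad t>0,
\end{align}
keeps them reduced and multiplies each slope by $t^{\pm1}$. At each lattice point $\det(\bI-t^2\bM_2\bM_1)$ is a nonzero polynomial in $t$, so only countably many $t$ must be avoided. If $\sigma=\delta=1$, all reduced data are regular everywhere. In that case the lines at $k$ and $-k^*$ are orthogonal, so they define a linear factor fixed by \eqref{Dsym}. This factor maps the other lines to reduced data of order $N-1$, and $\bD$ is obtained by induction.

Our first result says that the spectrum can be chosen freely when a solution is approximated on a rectangle.

\begin{Thm}\label{T1}
Fix any $2N$ nodes. The solutions \eqref{CM} with these nodes which are regular on $\sR_{a,b}$ are dense in $\cS(\sR_{a,b})$ if and only if $N\ge a+b+1$.
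\end{Thm}

\begin{proof}
The values of $\br_1,\br_2$ at the origin are free parameters. Restriction to $\sR_{a,b}$ is a regular map $\Phi$ from a Zariski neighbourhood of $0\in\C^{2N}$ to $\cS(\sR_{a,b})$. By Lemma \ref{L1}, its image lies in a proper subvariety if $N<a+b+1$.

Let $N\ge a+b+1$. To first order at $0$ we have $u=\tc\,\br_2$ and $v=\tc\,\br_1$. The functions $1,\alpha,\dots,\alpha^a,\beta,\dots,\beta^b$ are linearly independent, as their poles show. A nontrivial combination of them has a numerator of degree at most $a+b$, so it cannot vanish at all of $k_1,\dots,k_N$. The same holds for their reciprocals and $l_1,\dots,l_N$. Hence the values of $u,v$ at the $a+b+1$ axis points have independent differentials, and the image of $\Phi$ has dimension $2(a+b+1)$. By irreducibility $\Phi$ is dominant. The image of a dominant map contains a nonempty Zariski open set, and such a subset of an irreducible complex variety is dense in the ordinary topology \cite[Ch.~I, \S\S8, 10]{Mum}.
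\end{proof}

\section{Universal solutions for the local and nonlocal complex discrete sG equations}

In this section we let the order tend to infinity. Two cases are treated together:
\begin{align*}
&\text{nonlocal case:}&&\sigma=-1,\ \delta=\pm1,&&\cT=\cS,&&r_*=1;\\
&\text{local case:}&&\sigma=\delta=1,&&\cT=\cS_{\rm loc},&&r_*=2.
\end{align*}
Let $\|X\|_{r,m}$ be the $\ell^r$ norm of $n\mapsto X_{n,m}$. We speak of \emph{soliton data} if all $\gamma\ne0,\infty$ and each of the half-planes $\pm\re k>0$ contains $N$ nodes. Let $\cM$ be the set of solutions given by reduced soliton data that are regular on $\Z^2$, including the vacuum ($N=0$).

We begin with one soliton. For the data $(k,\gamma)$, $(-k^*,-1/\gamma^*)$ with $k=\epsilon+\ii s$, $\epsilon>0$, problem \eqref{D} gives
\begin{align}\label{one}
u=v^*=-\frac{2\epsilon x}{1+|x|^2},\qquad d=-\ii s-\epsilon\tanh\ln|x|,\qquad x=\gamma\alpha(k)^n\beta(k)^m .
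\end{align}
(For $k$ near $p$ this can give $w<0$, so even one soliton requires both signs in \eqref{roots}.) The wave moves to the left with \emph{speed} $c(k)=\ln|\beta(k)|/\ln|\alpha(k)|>0$. As $\epsilon\to0$, uniformly for $|s|\le S$,
\begin{align}\label{speed}
\ln|\alpha(k)|\sim-\frac{2p\epsilon}{p^2+s^2},\qquad \ln|\beta(k)|\sim-\frac{2q\epsilon}{1+q^2s^2},\qquad
c(k)\to\frac{q(p^2+s^2)}{p(1+q^2s^2)}.
\end{align}
The last limit is strictly monotone in $s^2$ since $pq\ne1$. For small $\epsilon$ we get $|X_{n,m}|\le C\epsilon\sech\ln|x|$. Summation over $n$ yields
\begin{align}\label{cost}
\|X\|_{r,m}^r\le C_0\,\epsilon^{r-1}\qquad\text{for all }m\text{ and }\gamma,
\end{align}
where $C_0$ depends only on $p,q,r,S$. The next lemma produces any pattern from solitons for which the sum of these bounds is small.

\begin{Lem}\label{L3}
Let $r>r_*$, let $\sR$ be a translate of $\sR_{a,b}$ with $a,b\ge1$, and let $\cU\subset\cT(\sR)$ be open and nonempty. There is $S>0$ such that, for every $\eta>0$, some soliton data regular on $\sR$ give a solution in $\cU$ and have nodes $k_j=\epsilon_j+\ii s_j$ and $-k_j^*$, $1\le j\le N$, with
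\[
\epsilon_j>0,\qquad |s_j|\le S,\qquad \sum_j\epsilon_j^{r-1}<\eta,\qquad c(k_1)<\dots<c(k_N).
\]
In the nonlocal case all $s_j>0$. In the local case the data are reduced.
\end{Lem}

\begin{proof}
A translation changes only the constants $\gamma$, so let $\sR=\sR_{a,b}$. It suffices to obtain distinct speeds. The values $\gamma=0,\infty$ can be removed at the end by a small perturbation. In the nonlocal case take $N=a+b+1$ and $k_j=\epsilon+\ii j$ with small $\epsilon$, and apply \eqref{speed} and Theorem \ref{T1}.

In the local case we first read off the axis data from $\bD_{0,0}\be_1$. Since $\wt\bD\bU^0=\bU\bD$, the vectors $\bs\xi_n=\bD_{n,0}\be_1$ satisfy
\begin{align}\label{rec}
\bA_{n,0}\,\bs\xi_n(p)=p\,\bs\xi_n(p),\qquad \bs\xi_{n+1}=\sg(\lambda-\bA_{n,0})\bs\xi_n/(\lambda-p).
\end{align}
A Hermitian matrix in $\mathcal Q_p$ is determined by its eigenline for $p$. Thus \eqref{rec} defines $\bA_{0,0},\dots,\bA_{a-1,0}$ as continuous functions of $\bs\xi_0$ modulo $(\lambda-p)^a$, on the open set where $\bs\xi_n(p)\ne0$ for all $n<a$. A dense set of Hermitian tuples arises in this way. Indeed, given a tuple, put $\bs\xi_a=\be_1$ and $\bs\xi_n=(\lambda+\bA_{n,0})\sg\bs\xi_{n+1}/(\lambda+p)$. Then \eqref{rec} holds. The vector $\bs\xi_0(p)$ is real analytic on a product of spheres and equals $\be_1$ at the vacuum. So it is nonzero on a dense set, and there all $\bs\xi_n(p)\ne0$. The matrices $\bB_{0,m}$ are treated in the same way at $\lambda=1/q$, without the factor $\sg$.

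Let $\mathcal A=\C[\lambda]/\big((\lambda-p)^a(\lambda-1/q)^b\big)$. By Lemma \ref{L1} and the Chinese remainder theorem, there are $u^0\in\C$ and $\bs\xi\in\mathcal A^2$, nonzero at $p$ and $1/q$, with the following property. Reduced data give a solution in $\cU$ whenever $u_{0,0}=u^0$ and $\bD_{0,0}\be_1$, up to a unit of $\mathcal A$, is close enough to $\bs\xi$. Choose $\bs g\in SL_2(\mathcal A)$ with first column $\bs\xi$. In the real space $\mathfrak H$ of traceless Hermitian matrices, choose $\bH^0$ with $(1,2)$ entry $u^0$.

The real Lie group $SL_2(\mathcal A)\times(\mathfrak H,+)$ is connected, because $\mathcal A$ is a product of local rings and so $SL_2(\mathcal A)$ is generated by elementary matrices. Its Lie algebra is $(\mathcal A\times\R)\otimes_\R\mathfrak H$. We claim that the elements $((\lambda-\ii s)^{-1},1)$, $s\in\R$, span $\mathcal A\times\R$ over $\R$. Suppose that the functional $(f,t)\mapsto\re\varphi(f)+c_0t$ annihilates them, where $\varphi$ is complex linear. The rational function $F(\zeta)=\varphi((\lambda-\zeta)^{-1})$ has poles only at $p,1/q$, vanishes at infinity and determines $\varphi$. The identity $F(\zeta)+F(-\zeta^*)^*+2c_0=0$ holds on the imaginary axis, hence everywhere. So $F$ has no poles, and $\varphi=0$, $c_0=0$. This proves the claim.

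It follows that the exponentials of the elements $(\bH/(\lambda-\ii s),\bH)$ generate the group. Thus
\[
\bs g=\prod_{j=1}^h\exp\frac{\bH_j}{\lambda-\ii s_j},\qquad \bH^0=\sum_{j=1}^h\bH_j,\qquad \bH_j\in\mathfrak H\setminus\{0\}.
\]
As in the large order limit of \cite{BLM}, we approximate each exponential by a repeated Darboux factor and put
\[
\bD=\prod_{j=1}^h(\lambda-\ii s_j+\bH_j/K)^K .
\]
Then $\bD/\prod_j(\lambda-\ii s_j)^K\to\bs g$ over $\mathcal A$ as $K\to\infty$, and the coefficient $u$ of $\bD$ is $u^0$. Each factor is fixed by \eqref{Dsym}, and its determinant vanishes at $\ii s_j\pm\|\bH_j\|/K$. For large $K$ the speed is a nonconstant analytic function of $s$ on each line $\re k=\|\bH_j\|/K$, by \eqref{speed}. We can therefore move $s_j$ slightly, separately in each of the $hK$ factors, so that all speeds become distinct. Then $\bD=\bD_{0,0}$ for reduced data whose solution lies in $\cU$. The imaginary parts of the nodes are bounded independently of $K$, and $\sum\epsilon_j^{r-1}=O(K^{2-r})\to0$.
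\end{proof}

We also need the separation of groups of solitons, with convergence in norm. Let the soliton data $\Sigma^\mu$, $\mu=1,2,\dots$, be unions of soliton data $\Sigma_i^\mu$ of fixed orders, where $i$ runs over a finite set of integers. Assume that, as $\mu\to\infty$, the nodes converge to distinct nodes off the imaginary axis. Using the limit nodes $k$ of the $i$-th group, define
\begin{align}\label{theta}
E_i(\lambda)=\frac{\prod_{\re k<0}(\lambda-k)}{\prod_{\re k>0}(\lambda-k)},\qquad
\theta_i=\prod_{i'<i}E_{i'}\prod_{i'>i}E_{i'}^{-1}.
\end{align}

\begin{Lem}\label{L4}
Let $\nu_i=\nu_i(\mu)$ be integers with $\nu_{i'}-\nu_i\to+\infty$ for $i'>i$. Suppose that for each node of the $i$-th group, with limit $k$, the number $\theta_i(k)x(\nu_i,0)$ tends to some $\gamma\neq0,\infty$. Suppose also that these pairs $(k,\gamma)$ are regular on $\Z^2$, with solution $X_i$. Then for each $m$ the solution $X^\mu$ of $\Sigma^\mu$ is defined on the row $m$ for large $\mu$, and
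\[
\Big\|X^\mu-\sum_iX_i(\cdot-\nu_i,\cdot)\Big\|_{1,m}\to0 .
\]
\end{Lem}

\begin{proof}
Consider the point $(\nu_i+n,m)$ with $n$ fixed. In a group $i'<i$ the slopes tend to $0$ for $\re k>0$ and to $\infty$ for $\re k<0$. In a group $i'>i$ the opposite holds. Removal of these groups multiplies the slopes of the $i$-th group by $\theta_i(k)$, see \eqref{rem}. The limit problem is thus regular, and $X^\mu_{\nu_i+n,m}\to(X_i)_{n,m}$.

Now let $\Delta=\min_i|n-\nu_i|$ be large. At $(n,m)$, $(n+1,m)$ and $(n,m+1)$, half of the slopes and the reciprocals of the other half are $O(e^{-\kappa\Delta})$, with $\kappa>0$ and uniformly for large $\mu$. Which half is small depends only on the position of $n$ relative to the $\nu_i$. There are finitely many such configurations of slopes $0$ and $\infty$, and each is regular with solution $\diag(Q,P)$. By holomorphic dependence, the data are regular and $\bD=\diag(Q,P)+O(e^{-\kappa\Delta})$, with the same $P,Q$ at the three points. Hence $X^\mu_{n,m}=O(e^{-\kappa\Delta})$. The same argument shows that each $X_i$ decays exponentially on each row. These bounds and the pointwise convergence prove the lemma.
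\end{proof}

In particular, the elements of $\cM$ have rows in $\ell^1$. Let $\overline\cM_r$ be the closure of $\cM$ in the Fr\'echet space defined by the seminorms $\|\cdot\|_{r,m}$, $m\in\Z$. Its elements solve the reduced equation on all of $\Z^2$. The main result is the following.

\begin{Thm}\label{T2}
Let $r_*<r<\infty$. There is a dense $G_\delta$ set of $X\in\overline\cM_r$ such that, for every $Y\in\cT$, some sequence $\mu_j\to+\infty$ satisfies
\[
X_{n,m+\mu_j}\to Y_{n,m}\qquad\text{for all }(n,m)\in\Z^2 .
\]
In particular, such $X$ exist with $\|X\|_{r,0}$ arbitrarily small.
\end{Thm}

\begin{proof}
Fix a square $\sR=\{-a,\dots,a\}^2$, a nonempty open set $\cU\subset\cT(\sR)$ and an integer $\mu_0$. The set of $X\in\overline\cM_r$ with $X(\cdot,\cdot+\mu)|_\sR\in\cU$ for some $\mu\ge\mu_0$ is open. Countably many such conditions characterize the required $X$. By Baire's theorem it suffices to show that this set comes arbitrarily close to any $X^0\in\cM$. The last assertion then follows from $0\in\cM$.

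\emph{The groups.} Take the data of Lemma \ref{L3}, and denote by $\gamma_k$ the constant attached to the node $k$. For small $\eta$, the $\epsilon_j$ are smaller than $|\re k|$ for every node $k$ of $X^0$. We build reduced data $\Sigma^\mu$ out of groups with the following limit nodes and positions:
\begin{itemize}
\item group $0$ has the nodes of $X^0$, and $\nu_0=0$;
\item group $j$, $1\le j\le N$, has the nodes $k_j,-k_j^*$, and $\nu_j=\lfloor c(k_j)\mu\rfloor$;
\item in the nonlocal case only, group $-j$ has the nodes $k_j^*,-k_j$, and $\nu_{-j}=-\nu_j$.
\end{itemize}
These nodes are distinct. Define $\theta_i$ by \eqref{theta} and put $\theta=\prod_{i\le0}E_i$. We have $E_{-i}(\lambda^*)=E_i(\lambda)^*$ in the nonlocal case and $E_i(-\lambda^*)=1/E_i(\lambda)^*$ in the local case. In both cases
\begin{align}\label{thsym}
\theta_{\sigma i}(-\sigma\lambda^*)=1/\theta_i(\lambda)^* .
\end{align}
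Let $\Sigma_0^\mu$ consist of the pairs $(k,\gamma/\theta_0(k))$, where $(k,\gamma)$ runs over the data of $X^0$. It is reduced by \eqref{thsym}.

\emph{Prescribing a slope at two points.} For $k\in\{k_j,-k_j^*\}$ we look for a node $k^\mu\to k$ with a slope $x$ such that
\begin{align}\label{two}
x(\nu_j,0)=\frac{\operatorname{sgn}\re k}{\theta_j(k)},\qquad x(0,\mu)=\frac{\gamma_k}{\theta(k)} .
\end{align}
The constant in $x$ takes care of one condition. The other becomes
\[
\alpha(k^\mu)^{-\nu_j}\beta(k^\mu)^\mu=\omega,
\]
where $\omega\ne0$ does not depend on $\mu$. Choose logarithms near $k$ and put $F=\log\beta-c(k_j)\log\alpha$. By the definition of the speed, $F(k)$ is purely imaginary. So there are integers $h_\mu$ with $2\pi\ii h_\mu/\mu\to F(k)$. The functions
\[
\log\beta-\frac{\nu_j}{\mu}\log\alpha-\frac{\log\omega+2\pi\ii h_\mu}{\mu}
\]
converge to $F-F(k)$ uniformly near $k$. This limit is not constant, since the rational function $F'$ has a pole at $1/q$. Hurwitz's theorem gives zeros $k^\mu\to k$, as required.

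In the nonlocal case we do this for both nodes of group $j$ and put $\Sigma^\mu_{-j}=\iota\Sigma_j^\mu$. In the local case we do it for $k_j$ and complete the group by $\iota$. Then \eqref{two} holds at $-k_j^*$ too, by the symmetry of the $E_i$ and of the $\gamma_k$. Thus $\Sigma^\mu$ is reduced for large $\mu$. Finally we apply \eqref{scale} with suitable $t_\mu\to1$, so that its solution $X^\mu$ belongs to $\cM$. This changes none of the limits below.

\emph{Bounded times.} Lemma \ref{L4} applies with $X_0=X^0$. By \eqref{two}, $X_j$ is the soliton \eqref{one} with data $(k_j,1),(-k_j^*,-1)$. By \eqref{thsym}, $X_{-j}$ is the soliton \eqref{one} with data $(k_j^*,\delta),(-k_j,-\delta)$. Their positions separate, so \eqref{cost} gives, for every $m$,
\begin{align}\label{near}
\lim_{\mu\to\infty}\|X^\mu-X^0\|_{r,m}^r=\sum_{i\ne0}\|X_i\|^r_{r,m}\le2C_0\eta .
\end{align}

\emph{Times near $\mu$.} Let $(n,m)\in\sR$. The slopes of a group $i\le0$ at $(n,m+\mu)$ are
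\[
x(\nu_i,0)\,\alpha^{n-\nu_i}\beta^{m+\mu},\qquad \nu_i\le0 .
\]
They tend to $0$ for $\re k>0$ and to $\infty$ for $\re k<0$. By \eqref{two}, the slopes of the groups $j>0$ tend to $\gamma_k\alpha(k)^n\beta(k)^m/\theta(k)$. Removal of the groups $i\le0$ multiplies them by $\theta(k)$, which leaves exactly the data of Lemma \ref{L3}. Hence $X^\mu(\cdot,\cdot+\mu)|_\sR\in\cU$ for all large $\mu$. Since $C_0$ does not depend on $\eta$, this and \eqref{near} complete the proof.
\end{proof}

In the local case the exponent $2$ cannot be reached, by Cauchy matrix solutions or otherwise. Suppose that $X\in\cS_{\rm loc}$ has rows in $\ell^2$. Then $(p-w)(p+w)=|u+\wt u|^2$ shows that $p-w$ is nonnegative and summable on each row. By \eqref{CL} the sum does not depend on $m$. By Fatou's lemma it is finite for every limit of translates of $X$. But $\cS_{\rm loc}$ contains solutions with infinite sum, such as $u=v=0$, $w=-p$, $z=1$.

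\section{Initial value problem for the nonlocal complex discrete sG equation}

In this section we show that dense translates are typical for the nonlocal equation, and that the condition $r>1$ is sharp for small data.

Let $I$ be $\Z$ or a half-line $\{n\ge\nu\}$. A \emph{row} is a sequence $y=(u_n,v_n,w_n-p)_{n\in I}$ satisfying the first relation in \eqref{roots}. A \emph{step} from $y$ is a solution on $I\times\{0,1\}$ which has lower row $y$ and tends to zero as $|n|\to\infty$.

\begin{Lem}\label{L5}
Let $1\le r<\infty$. A row in $\ell^r$ admits at most one step, and this step lies in $\ell^r$. The rows admitting a step form a relatively open set, on which the step is continuous in $\ell^r$.
\end{Lem}

\begin{proof}
The matrices $\bU_n(\pm1/q)$ are invertible. By \eqref{ZC} the eigenlines $\cL_n^\pm=\ker\bV_n(\pm1/q)$ of $\bB_n$ obey
\begin{align}\label{lines}
\cL^\pm_{n+1}=\bU_n(\pm1/q)\cL_n^\pm .
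\end{align}
Conversely, solutions of \eqref{lines} with $\cL^+_n\ne\cL_n^-$ for all $n$ define $\bB_n$, hence $z,\wh u,\wh v$. By division, $\wt\bV\bU\bV^{-1}$ is a polynomial. It equals $-\sg(\lambda-\wh\bA)$ with $\wh\bA=\bA-\bB+\sg\wt\bB\sg$, which lies in $\mathcal Q_p$ and has the required off-diagonal entries. The resulting solution is a step exactly when $\cL_n^+\to\C\be_1$ and $\cL_n^-\to\C\be_2$ as $|n|\to\infty$.

Write $\cL^+_n=\C(1,t_n)^T$, or $\cL^-_n=\C(t_n,1)^T$. In either case \eqref{lines} takes the form $t_n=F_n(t_{n+1})$. The M\"obius map $F_n$ depends analytically on $\bA_n$, and at $\bA_n=p\sg$ it is multiplication by $\alpha(1/q)$, of modulus less than $1$. Hence there are $\varkappa<1$ and $n_0$ with the following property. For $|n|\ge n_0$ and rows $y'$ near $y$, the corresponding map $F'_n$ is a $\varkappa$-contraction of the closed unit disc, and on this disc
\begin{align}\label{contr}
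|F'_n(t)|\le\varkappa|t|+C\|\bA'_n-p\sg\|,\qquad |F_n'(t')-F_n(t)|\le\varkappa|t'-t|+C\|\bA_n'-\bA_n\| .
\end{align}
On $n\ge n_0$ there is thus exactly one solution in the unit disc. Iterating \eqref{contr} and using Young's inequality, we see that it lies in $\ell^r$ and is continuous in $y'$. Since $n_0$ may be enlarged, no other solution tends to zero at $+\infty$. It extends uniquely to the left by \eqref{lines}, and any finite number of the lines depend continuously on $y'$.

Suppose that $y$ admits a step. If $I=\Z$, enlarge $n_0$ so that $|t_{-n_0}|<1$. The same inequality holds for $y'$ near $y$, and \eqref{contr} gives membership and continuity in $\ell^r$ on $n\le-n_0$. Finally, $\cL_n^+$ and $\cL_n^-$ are uniformly separated for $y$, so they stay distinct for $y'$ near $y$.
\end{proof}

For a row in $\ell^1(\Z)$ we use Jost solutions. Put $\Lambda=\sum_n\|\bA_n-p\sg\|$, with the operator norm. For $\pm\re\lambda\ge0$ define
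\[
(p\pm\lambda)\psi_n^\pm=(\adj\bU_n)\psi^\pm_{n+1},\qquad (p\pm\lambda)\phi^\pm_{n+1}=\bU_n\phi_n^\pm ,
\]
with $(\psi_n^+,\psi_n^-)\to(\be_1,\be_2)$ as $n\to+\infty$ and $(\phi_n^+,\phi_n^-)\to(\be_2,\be_1)$ as $n\to-\infty$. Each recursion matrix is a diagonal matrix of norm $1$ fixing the limit vector, plus a term of norm $\|\bA_n-p\sg\|/|p\pm\lambda|$. Expanding the products shows that these solutions exist and are unique. They are holomorphic in the open half-planes, continuous up to the axis, and differ from their limit vectors by at most
\begin{align}\label{jost}
\exp(\Lambda/|p\pm\lambda|)-1 .
\end{align}
The determinants $\mathsf a^+=\det(\psi^+,\phi^+)$ and $\mathsf a^-=\det(\phi^-,\psi^-)$ do not depend on $n$. Off the axis the other diagonal entry has modulus less than $1$, so $\psi^+_n\to\mathsf a^+\be_1$ and $\psi_n^-\to\mathsf a^-\be_2$ as $n\to-\infty$. Taking $\cL_n^\pm=\C\psi_n^\pm(\pm1/q)$, we see that a step exists if
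\begin{align}\label{crit}
\mathsf a^\pm(\pm1/q)\neq0,\qquad \det\big(\psi_n^+(1/q),\psi_n^-(-1/q)\big)\ne0\quad\text{for all }n .
\end{align}
The new row is in $\ell^1$ by Lemma \ref{L5}. Uniqueness of the Jost solutions and \eqref{ZC} give
\begin{align}\label{evol}
\bV\psi^\pm=(q\lambda\mp1)\wh\psi^\pm,\qquad \bV\phi^\pm=(q\lambda\pm1)\wh\phi^\pm .
\end{align}
In particular, $\mathsf a^\pm$ are conserved.

Now let $f\in\ell^r(\Z)$ and $g_n=\delta f^*_{-n}$. Let $\mathcal P$ be the set of $f$ for which none of the numbers $p^2-(f_n+f_{n+1})(g_n+g_{n+1})$ lies in $(-\infty,0]$. These numbers tend to $p^2$, and their imaginary parts are nonzero real polynomials, so $\mathcal P$ is open and dense. For $f\in\mathcal P$ let $y(f)$ be the row with $u=f$, $v=g$ and the principal root $w$. It is continuous in $f$ and invariant under \eqref{dag}.

\begin{Thm}\label{T3}
Let $1<r<\infty$ and $\delta=\pm1$. There is a dense $G_\delta$ set of $f\in\ell^r(\Z)$ for which the following holds. The row $y(f)$ at $m=0$ extends to a unique $X\in\cS$ that tends to zero along every row. This $X$ solves the nonlocal equation and has rows in $\ell^r$. For every $Y\in\cS$ there are integers $\nu_j$ and $\mu_j\to+\infty$ with $X_{n+\nu_j,m+\mu_j}\to Y_{n,m}$ for all $(n,m)$.
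\end{Thm}

\begin{proof}
Let $\mathcal G$ be the set of $f\in\mathcal P$ from which infinitely many successive steps can be made. It is a $G_\delta$ set by Lemma \ref{L5}. For $f\in\mathcal G$ we extend the solution from $m\geq0$ to $m\le0$ by \eqref{dag}. Uniqueness follows from Lemma \ref{L5}, applied to $X$ and to $X^\dagger$.

We show that $\mathcal G$ is dense. Let $f\in\mathcal P$ be supported in $|n|\le n_0$. The slit plane is star-shaped about $p^2$. So the row with $u=tf$, $v=tg$ and principal $w$ is holomorphic in $t$ on a connected complex neighbourhood of $[0,1]$. For any row vanishing on $n>n_0$, the vector $\psi_n^\pm(\pm1/q)$ is a polynomial in finitely many entries, and the next row again vanishes on $n>n_0$. By induction on $m$, the entries of the successive rows are given by meromorphic functions of $t$ vanishing at $t=0$. The determinants in \eqref{crit} are therefore meromorphic and equal to $1$ at $t=0$. The conserved numbers $\mathsf a^\pm(\pm1/q)$ are holomorphic and also equal to $1$ there. Hence \eqref{crit} holds at every step for all but countably many $t$. In particular $tf\in\mathcal G$ for real $t$ arbitrarily close to $1$.

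Fix a nonempty open set $\cU\subset\cS(\sR_{a,a})$ and $\mu_0\geq0$. Consider the set of $f\in\mathcal G$ such that $X(\cdot+\nu,\cdot+\mu)|_{\sR_{a,a}}\in\cU$ for some $\nu\in\Z$ and $\mu\ge\mu_0$. It is open in $\mathcal G$ by Lemma \ref{L5}. By Baire's theorem it remains to prove that it is dense. Let $f^0\in\mathcal P$ be supported in $|n|<\nu$, and let $\eta>0$. The proof of Theorem \ref{T2}, with $X^0=0$, gives $Z\in\cM$ and $\mu\ge\mu_0$ with $\|Z\|_{r,0}<\eta$ and $Z(\cdot,\cdot+\mu)|_{\sR_{a,a}}\in\cU$. Denote the first component of $Z$ by $u^Z$ and put
\[
f_n=u^Z_{n+\nu,0}\ \ (n\le-\nu),\qquad f_n=f^0_n\ \ (|n|<\nu),\qquad f_n=u^Z_{n-\nu,0}\ \ (n\ge\nu).
\]
Then $\|f-f^0\|_{\ell^r}\le2\eta$. For small $\eta$ we have $f\in\mathcal P$, and the roots $w$ in the initial row of $Z$ are principal. Since $Z=Z^\dagger$, the row $y(f)$ coincides on $n\ge\nu$ with the initial row of $Z(\cdot-\nu,\cdot)$. Take $f'\in\mathcal G$ tending to $f$, and apply Lemma \ref{L5} on this half-line $\mu+a$ times. On $n\ge\nu$, $0\le m\le\mu+a$, the solution with datum $f'$ converges to $Z(\cdot-\nu,\cdot)$. So $f'$ eventually belongs to the set in question.
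\end{proof}

These solutions are unbounded, since $\cS$ contains the constant solutions with $v=0$, $w=p$, $z=1$ and arbitrary $u$. They also cannot be asymptotic as $m\to\infty$, uniformly in $n$, to solutions \eqref{CM} of order at most $N$, even if the nodes and phases may depend on $m$. Indeed, such solutions have at most $4N$ parameters. Their restrictions therefore lie in a proper subvariety of $\cS(\sR_{2N,0})$, which has dimension $4N+2$.

The exponent $r=1$ is excluded by a small norm argument of the kind familiar from inverse scattering \cite{BC}.

\begin{Thm}\label{T4}
There are $\Lambda_0,C>0$, depending only on $p,q$, such that every row in $\ell^1(\Z)$ with $\Lambda\le\Lambda_0$ admits infinitely many steps, and $\|\bA_{n,m}-p\sg\|\le C\Lambda$ for all $n$ and all $m\ge0$. Consequently Theorem \ref{T3} and the nonlocal case of Theorem \ref{T2} are false for $r=1$.
\end{Thm}

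\begin{proof}
Suppose that the row $m$ has been reached. Below, $\Lambda$ refers to the initial row. By \eqref{jost} and conservation, $|\mathsf a^\pm-1|\le C\Lambda/(1+|\lambda|)\le1/2$ in the respective half-planes. On the imaginary axis $\det(\psi^+,\psi^-)=1$, and so
\begin{align}\label{jump}
\frac{\phi^+}{\mathsf a^+}-\psi^-=\frac{\mathsf b^+}{\mathsf a^+}\psi^+,\qquad
\frac{\phi^-}{\mathsf a^-}-\psi^+=\frac{\mathsf b^-}{\mathsf a^-}\psi^-,
\end{align}
where $\mathsf b^+=\det(\phi^+,\psi^-)$ and $\mathsf b^-=\det(\psi^+,\phi^-)$. The recursions and \eqref{evol} give $\mathsf b^\pm_{n,m}=(\alpha^n\beta^m)^{\pm1}\mathsf b^\pm_{0,0}$. Since $|\alpha|=|\beta|=1$ on the axis, $|\mathsf b^\pm/\mathsf a^\pm|\le C\Lambda/(1+|\lambda|)$ with $C$ independent of $n,m$.

By \eqref{jost} for the row $m$, the functions $\phi^+/\mathsf a^+-\be_2$ and $\psi^+-\be_1$ belong to the Hardy space $H^2$ of the right half-plane. Likewise $\phi^-/\mathsf a^--\be_1$ and $\psi^--\be_2$ belong to that of the left half-plane. The two spaces are orthogonal in $L^2(\ii\R)$. Hence \eqref{jump} implies
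\[
\|\psi^--\be_2\|_{L^2}\le C\Lambda(1+\|\psi^+-\be_1\|_{L^2}),\qquad
\|\psi^+-\be_1\|_{L^2}\le C\Lambda(1+\|\psi^--\be_2\|_{L^2}).
\]
For small $\Lambda_0$ both norms are $O(\Lambda)$, uniformly in $n,m$. By Cauchy's formula, so are the values of $\psi^+-\be_1$ at $p,1/q$ and of $\psi^--\be_2$ at $-p,-1/q$. Thus \eqref{crit} holds and the next step exists. The vectors $\psi_n^\pm(\pm p)$ lie in the range of $\adj\bU_n(\pm p)$, so they are eigenvectors of $\bA_{n,m}$ for $\pm p$. This gives the bound. It shows that no translate is close to a constant solution with large $u$.
\end{proof}

\section{Conclusions}

We have extended the Cauchy matrix solutions of \cite{XFZ} to infinite order and determined what their translates can approximate. On $\sR_{a,b}$, order $a+b+1$ with any fixed simple spectrum is necessary and sufficient for density among the solutions of the dAKNS(-1) equation. The spectrum can therefore be placed near the imaginary axis, where each soliton is small. A sequence of ever later collisions then yields one global solution of the nonlocal equation which comes close to every solution of the unreduced system. This is possible with arbitrarily small data in $\ell^r$, $1\le r<\infty$, exactly when $r>1$, and in that range dense translates are generic. For the local focusing equation the threshold is $r=2$, owing to a positive conserved quantity.

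The local equation with $\delta=-1$ and the semi-discrete equations of \cite{XFZ} have not been treated. It also remains open whether large, rapidly decaying data with spectral singularities can produce dense translates.

\end{document}
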